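# A short proof of the Gorbounov–Malikov–Schechtman theorem on vertex algebroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertex algebroids on a smooth variety $X$ form a gerbe whose class in $H^2(X,\Omega^2\to\Omega^{3,\mathrm{cl}})$ is the Pontryagin–Atiyah–Chern–Simons class of the tangent bundle. We give a short, complete proof from the axioms, including local existence, the local and global classification, and the equality of cocycles. We compare algebroids by maps that are only required to preserve the symmetric pairing. Locally the pairing is minus the trace of the square of a Jacobian matrix, so the transition maps come from factoring a difference of two squares.

## 1. The theorem

Let $X$ be a smooth separated variety over a field $k$ of characteristic $0$. Write $\mathcal O$, $T$, $\Omega^m$ for its sheaves of functions, vector fields and forms. We regard forms as alternating $\mathcal O$-multilinear functions on $T$, with $(\omega\wedge\nu)(\xi,\eta)=\omega(\xi)\nu(\eta)-\omega(\eta)\nu(\xi)$. The contraction $\iota_\xi$ fills the first slot.

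An affine open set is *small* if $T$ has a frame of commuting vector fields on it. Small open sets form a basis of the topology, since the frame dual to étale coordinates commutes.

### Vertex algebroids

A *vertex algebroid* is an extension of sheaves of $k$-vector spaces
$$0\to\Omega^1\to V\xrightarrow{\ \pi\ }T\to0$$
with three $k$-bilinear operations: a symmetric pairing $\langle\,,\rangle:V\times V\to\mathcal O$, a product $*:\mathcal O\times V\to V$, and a bracket $[\,,]:V\times V\to V$. Throughout, $\xi,\eta,\zeta$ denote the images in $T$ of $x,y,z\in V$. For $a\in\mathcal O$ and $\omega\in\Omega^1$, the axioms are:

- **(P1)** $\langle\omega,x\rangle=\omega(\xi)$.
- **(P2)** $\pi(a*x)=a\xi$ and $\langle a*x,y\rangle=a\langle x,y\rangle-\xi(\eta a)$.
- **(B1)** $\pi[x,y]=[\xi,\eta]$.
- **(B2)** $[x,x]=\frac12d\langle x,x\rangle$.
- **(B3)** $\langle[x,y],y\rangle=\frac12\xi\langle y,y\rangle$.
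- **(J)** $N(x,y,z):=[x,[y,z]]-[y,[x,z]]-[[x,y],z]$ vanishes.

We also use (B2) and (B3) in polarized form:
$$[x,y]+[y,x]=d\langle x,y\rangle,\qquad \langle[x,y],z\rangle+\langle y,[x,z]\rangle=\xi\langle y,z\rangle .$$
By (B1) and (B3), $[x,\omega]$ is the 1-form $\eta\mapsto\xi(\omega(\eta))-\omega([\xi,\eta])$. Together with (B2), this gives
$$[x,\omega]=L_\xi\omega,\qquad[\omega,x]=-\iota_\xi d\omega.\tag{1}$$
Likewise (P2) gives $a*\omega=a\omega$. So this is the definition of [S, 2.4] with its redundant axioms omitted.

Morphisms preserve the three operations and induce the identity on $\Omega^1$ and $T$. Vertex algebroids on open subsets of $X$ form a stack in groupoids $\mathfrak{Alg}_X$.

For a 3-form $H$, let $V\dotplus H$ be $V$ with its bracket replaced by $[x,y]+H(\xi,\eta,\cdot)$. For a 2-form $B$, put $e^Bx=x+\iota_\xi B$. These are the sign conventions of [S, 3.3–3.4].

### The Pontryagin class

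Let $K=(\Omega^2\to\Omega^{3,\mathrm{cl}})$, in degrees $0$ and $1$. Its Čech complex for a cover $\{U_i\}$ is
$$C^m=\check C^m(\Omega^2)\oplus\check C^{m-1}(\Omega^{3,\mathrm{cl}}),\qquad D(B,H)=(\delta B,\ dB-\delta H).$$
Let $E$ be a vector bundle with frames $\mathfrak b^i$ on $U_i$, written as columns, and let $\mathfrak b^i=\phi_{ij}\mathfrak b^j$. The class $p(E)\in H^2(X,K)$ is represented by
$$p(\phi)=\Big(\tfrac12\operatorname{tr}(\phi_{jl}^{-1}\phi_{ij}^{-1}d\phi_{ij}\wedge d\phi_{jl}),\ \ \tfrac16\operatorname{tr}(\phi_{ij}^{-1}d\phi_{ij})^3\Big).$$
Let $\nabla^i$ be the flat connection that kills $\mathfrak b^i$, and put $\theta_{ij}=\nabla^i-\nabla^j\in\Omega^1\otimes\operatorname{End}E$. Then
$$p(\phi)=\Big(\tfrac12\operatorname{tr}(\theta_{ij}\wedge\theta_{jl}),\ \ \tfrac16\operatorname{tr}\theta_{ij}^3\Big).\tag{2}$$
Indeed, $\theta_{ij}\mathfrak b^i=-d\phi_{ij}\,\mathfrak b^j$. So $\theta_{jl}$ and $\theta_{ij}$ act on the column $\mathfrak b^l$ by the matrices $-\phi_{jl}^{-1}d\phi_{jl}$ and $-\phi_{jl}^{-1}\phi_{ij}^{-1}d\phi_{ij}\,\phi_{jl}$. Passing to these matrices reverses products, which cancels the sign in the cubic term.

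For completeness, here is why $p(E)$ is well defined. The first component of (2) is a cup product of Čech cocycles. Put $u=\theta_{ij}$ and $v=\theta_{jl}$. In the trivialization $\mathfrak b^j$, flatness gives $du=-u^2$ and $dv=v^2$. Hence $d\operatorname{tr}u^3=0$ and $3\,d\operatorname{tr}(uv)=\operatorname{tr}(u^3+v^3-(u+v)^3)$, so $Dp(\phi)=0$. Two families of frames give the same class because both refine their union.

### Statement

**Theorem** ([GMS2]; in this form, [S, 3.2, 3.4, 3.7]).

**(a)** *On a small open set there is a vertex algebroid $V$. For any such $V$ and any closed 3-form $H$, the twist $V\dotplus H$ is a vertex algebroid. Every vertex algebroid is isomorphic to such a twist, and*
$$\operatorname{Hom}(V\dotplus H,V\dotplus H')=\{e^B: dB=H-H'\}.$$

**(b)** *Cover $X$ by small open sets $U_i$. Choose vertex algebroids $V_i$ on $U_i$ and isomorphisms $g_{ij}:V_i\dotplus\alpha_{ij}\to V_j$ on the overlaps. Define 2-forms $\beta_{ijl}$ by $g_{jl}g_{ij}=e^{\beta_{ijl}}g_{il}$. Then $(\beta,\alpha)$ is a cocycle, and its class $c(\mathfrak{Alg}_X)\in H^2(X,K)$ does not depend on the choices. Any commuting frames $\mathfrak b^i$ of $T$ determine choices for which $(\beta,\alpha)=p(\phi)$. In particular,*
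$$c(\mathfrak{Alg}_X)=p(T).$$

**(c)** *For such frames, $\mathfrak{Alg}_X(X)$ is equivalent to the groupoid whose objects are the $\gamma\in C^1$ with $D\gamma=p(\phi)$, and whose morphisms $\gamma\to\gamma'$ are the $\lambda\in C^0$ with $D\lambda=\gamma-\gamma'$. A global vertex algebroid exists if and only if $p(T)=0$. In that case the isomorphism classes form a torsor under $H^1(X,K)$, and each automorphism group is $H^0(X,K)$.*

## 2. Earlier proofs, and what is new

The original proof of Gorbounov, Malikov and Schechtman [GMS2] describes a split algebroid by three operators subject to five identities. It constructs local examples by extending these identities from generators, and then computes the transformation laws.

Schechtman's note [S] shortens this argument and is the shortest account I know. It uses differential operators of orders two and three. It states without proof that they satisfy the axioms, and that the local classification holds. It obtains the cocycle from a five-step calculation involving second derivatives of the transition matrices, of which it records the results.

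The more conceptual treatments need more theory. Beilinson and Drinfeld [BD] work with chiral algebras; see also [M]. Bressler [Br] constructs a differential graded vertex algebroid over the de Rham complex. He uses it to reduce the problem to Courant extensions of an Atiyah algebroid, and then computes the class of that second stack. For complex manifolds, Gorbounov, Gwilliam and Williams [GGW] use Gelfand–Kazhdan descent.

What is new here is the proof. It rests on two observations.

1. **The pairing alone controls the gluing.** A map preserving the pairing automatically preserves $*$, and it preserves the bracket up to a 3-form. In a suitable model, such a map comes from $M^2-M'^2=(M+M')(M-M')$ under the trace. The 2-form $\beta$ then follows by linear algebra, with no differentiation.
2. **The remaining identities are identities between differential forms.** This holds although $V$ is not an $\mathcal O$-module. They can therefore be tested on a commuting frame. There the Jacobi identity reads $0=0$, and $\alpha$ is found by discarding symmetric terms.

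We use no result about vertex algebras or Courant algebroids, and all the calculations are written out. The only inputs are Cartan calculus and standard facts about Čech cohomology.

Several ingredients have antecedents. The model (5) below is the flat case of formulas of Cheung [Ch, Theorem 2.8], and an expanded expression of the same shape as (6) occurs in his proof. He derives his formulas from the transformation laws of [GMS1]. We verify them directly and deduce the transformation laws. The operations $e^B$ and $\dotplus H$ are those of Ševera's classification of exact Courant algebroids [Še]; see also [Br]. In the Courant setting, the Jacobiator is known to be an alternating tensor [HS, LSX].

## 3. Two formal lemmas

A *pre-algebroid* is a structure satisfying all the axioms except possibly (J). Twisting a pre-algebroid by any 3-form gives a pre-algebroid. We use the following principle three times.

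> **(T)** Let $F:V^m\to\mathcal O$ be $k$-multilinear and vanish whenever two adjacent arguments agree. Suppose that $F(x_1,\dots,x_{m-1},\cdot)$ is always the pairing with a 1-form. Then $F$ is an $m$-form evaluated on $\pi x_1,\dots,\pi x_m$.

Indeed, by (P1), in its last argument $F$ factors through an $\mathcal O$-linear function on $T$. Since $F$ is alternating, the same holds in every argument.

**Lemma 1.** *In a pre-algebroid, $J_V=\langle N(x,y,z),w\rangle$ is a 4-form, and it vanishes if and only if* (J) *holds. Moreover $J_{V\dotplus H}=J_V+dH$.*

*Proof.* By (B1), $N$ takes values in $\Omega^1$, so $N=0$ if and only if $J_V=0$. Since $[x,x]$ is an exact form, (1) gives $N(x,x,z)=0$. By (B2), (1) and (B3),
$$N(x,y,y)=\tfrac12d\,\xi\langle y,y\rangle-d\langle[x,y],y\rangle=0.$$
By (B3), $\langle[x,[y,z]],z\rangle=\frac12\xi\eta\langle z,z\rangle-\langle[y,z],[x,z]\rangle$. Therefore
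$$\langle N(x,y,z),z\rangle=\tfrac12(\xi\eta-\eta\xi-[\xi,\eta])\langle z,z\rangle=0.$$
So (T) applies.

It now suffices to check the last assertion on commuting fields $\xi,\eta,\zeta,\upsilon$. By (1), twisting adds to $N(x,y,z)$ the 1-form
$$L_\xi\big(H(\eta,\zeta,\cdot)\big)-L_\eta\big(H(\xi,\zeta,\cdot)\big)+\iota_\zeta d\big(H(\xi,\eta,\cdot)\big).$$
Its value on $\upsilon$ is
$$\xi H(\eta,\zeta,\upsilon)-\eta H(\xi,\zeta,\upsilon)+\zeta H(\xi,\eta,\upsilon)-\upsilon H(\xi,\eta,\zeta)=dH(\xi,\eta,\zeta,\upsilon).\qquad\square$$

An *isometry* $g:V\to V'$ is a $k$-linear map that preserves the pairing and induces the identity on $\Omega^1$ and $T$. It is bijective and commutes with each $e^B$. It also preserves $*$, because by (P2) the difference $g(a*x)-a*gx$ is a 1-form orthogonal to everything. Define its *defect* by
$$H_g(x,y,z)=\langle[gx,gy],gz\rangle-\langle[x,y],z\rangle=\big\langle[gx,gy]-g[x,y],\,gz\big\rangle .$$
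The first expression shows that defects add under composition.

**Lemma 2.** *Let $V,V'$ be vertex algebroids on a small open set $U$.*

1. *There is an isometry $V\to V'$.*
2. *The defect of an isometry $g:V\to V'$ is a closed 3-form. It is the unique $H$ for which $g:V\dotplus H\to V'$ is an isomorphism.*
3. *The isometries $V\to V$ are exactly the maps $e^B$, and $e^B$ has defect $dB$.*

*Proof.* 1. Take a frame $\tau_r$ of $T$ with dual frame $\tau^r$. Since $H^1(U,\Omega^1)=0$, it lifts to sections $x_r$ of $V$. Replacing $x_r$ by $x_r-\frac12\sum_s\langle x_r,x_s\rangle\tau^s$, we may assume that $\langle x_r,x_s\rangle=0$. Every section of $V$ is uniquely of the form $\omega+\sum a_r*x_r$. In these terms the pairing is determined by (P1) and by the following consequence of (P2):
$$\langle a*x_r,b*x_s\rangle=-a\,\tau_s\tau_rb-\tau_r(b\,\tau_sa).$$
This description is the same for $V$ and $V'$.

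2. By (B1), $[gx,gy]-g[x,y]$ is a 1-form. The defect vanishes for $x=y$ by (B2), and for $y=z$ by (B3). By (T) it is a 3-form, and
$$[gx,gy]=g\big([x,y]+H_g(\xi,\eta,\cdot)\big).$$
Thus $g:V\dotplus H\to V'$ is an isomorphism exactly when $H=H_g$. Lemma 1 gives $dH_g=J_{V'}-J_V=0$.

3. Write $g=1+h$, where $h:V\to\Omega^1$ kills $\Omega^1$. Then $g$ is an isometry if and only if $\langle hx,x\rangle=0$ for all $x$. By (T), this means that $hx=\iota_\xi B$ for a 2-form $B$. By (1),
$$[e^Bx,e^By]-e^B[x,y]=(L_\xi\iota_\eta-\iota_\eta d\iota_\xi-\iota_{[\xi,\eta]})B=\iota_\eta(L_\xi-d\iota_\xi)B=\iota_\eta\iota_\xi dB.\qquad\square$$

## 4. The local model

Fix a commuting frame $\mathfrak b$ of $T$, and let $\nabla$ be the connection that kills it. This connection is flat and torsion-free. The *Jacobian* of a vector field $\xi$ is the endomorphism $M_\xi:\eta\mapsto\nabla_\eta\xi$ of $T$. Torsion-freeness says that
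$$[\xi,\cdot\,]=\nabla_\xi-M_\xi.\tag{3}$$
Both $\xi\mapsto[\xi,\cdot\,]$ and $\xi\mapsto\nabla_\xi$ preserve Lie brackets. Taking commutators in (3) therefore gives
$$M_{[\xi,\eta]}+\nabla_\eta M_\xi=\nabla_\xi M_\eta-[M_\xi,M_\eta].\tag{4}$$

Let $V_{\mathfrak b}=T\oplus\Omega^1$. For $x=\xi+\omega$ and $y=\eta+\nu$, set
$$\begin{aligned}
\langle x,y\rangle&=\omega(\eta)+\nu(\xi)-\operatorname{tr}(M_\xi M_\eta),\\
a*x&=a\xi+a\omega-\nabla_\xi da,\\
[x,y]&=[\xi,\eta]+L_\xi\nu-\iota_\eta d\omega-\operatorname{tr}\big((\nabla M_\xi)M_\eta\big).
\end{aligned}\tag{5}$$
The last trace is the 1-form $\zeta\mapsto\operatorname{tr}((\nabla_\zeta M_\xi)M_\eta)$.

**Proposition 3.** *$V_{\mathfrak b}$ is a vertex algebroid.*

*Proof.* Axioms (P1) and (B1) are immediate.

(P2): We have $M_{a\xi}=aM_\xi+\xi\otimes da$ and $\operatorname{tr}((\xi\otimes da)M_\eta)=da(\nabla_\xi\eta)$. Hence
$$\langle a*x,y\rangle-a\langle x,y\rangle=-(\nabla_\xi da)(\eta)-da(\nabla_\xi\eta)=-\xi(\eta a).$$

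(B2): By Cartan's formula, $[x,x]=d(\omega(\xi))-\frac12d\operatorname{tr}M_\xi^2=\frac12d\langle x,x\rangle$.

(B3): By (4) and $\operatorname{tr}([M_\xi,M_\eta]M_\eta)=0$,
$$\begin{aligned}\langle[x,y],y\rangle&=\xi(\nu(\eta))-\operatorname{tr}\big((M_{[\xi,\eta]}+\nabla_\eta M_\xi)M_\eta\big)\\&=\xi(\nu(\eta))-\operatorname{tr}\big((\nabla_\xi M_\eta)M_\eta\big)=\tfrac12\xi\langle y,y\rangle.\end{aligned}$$

(J): The members of $\mathfrak b$ commute and have zero Jacobian, so their brackets in $V_{\mathfrak b}$ vanish. The 4-form of Lemma 1 thus vanishes on a frame, and so it is zero. $\square$

## 5. Change of frame

Let $\mathfrak b^i,\mathfrak b^j,\mathfrak b^l$ be commuting frames, with Jacobians $M^i,M^j,M^l$. The left side of (3) does not depend on the frame, so
$$M^i_\xi-M^j_\xi=\theta_{ij}(\xi).$$
Define $g_{ij}:V_{\mathfrak b^i}\to V_{\mathfrak b^j}$ by
$$g_{ij}(x)=x-\tfrac12\operatorname{tr}\big((M^i_\xi+M^j_\xi)\,\theta_{ij}\big).\tag{6}$$

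**Proposition 4.** *The map $g_{ij}$ is an isometry with defect $\frac16\operatorname{tr}\theta_{ij}^3$. Moreover $g_{jl}g_{ij}=e^{\beta_{ijl}}g_{il}$, where $\beta_{ijl}=\frac12\operatorname{tr}(\theta_{ij}\wedge\theta_{jl})$.*

*Proof. Isometry.* For $x=\xi+\omega$,
$$\begin{aligned}\langle g_{ij}x,g_{ij}x\rangle&=2\omega(\xi)-\operatorname{tr}\big((M^i_\xi+M^j_\xi)(M^i_\xi-M^j_\xi)\big)-\operatorname{tr}\big((M^j_\xi)^2\big)\\&=2\omega(\xi)-\operatorname{tr}\big((M^i_\xi)^2\big)=\langle x,x\rangle.\end{aligned}$$

*Composition.* Since $\theta_{il}=\theta_{ij}+\theta_{jl}$,
$$\begin{aligned}g_{jl}g_{ij}x-g_{il}x&=\tfrac12\operatorname{tr}\big((M^i_\xi-M^j_\xi)\theta_{jl}-(M^j_\xi-M^l_\xi)\theta_{ij}\big)\\&=\tfrac12\operatorname{tr}\big(\theta_{ij}(\xi)\,\theta_{jl}-\theta_{jl}(\xi)\,\theta_{ij}\big)=\iota_\xi\beta_{ijl}.\end{aligned}$$

*Defect.* Write $g=g_{ij}$, $\nabla=\nabla^j$ and $\theta_\xi=\theta_{ij}(\xi)$. As $H_g$ is a 3-form, we may evaluate it on members $\xi,\eta,\zeta$ of $\mathfrak b^i$. Their brackets in $V_{\mathfrak b^i}$ vanish. Also $M^i_\xi=0$ and $M^j_\xi=-\theta_\xi$, so
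$$g\xi=\xi+S(\xi,\cdot),\qquad\text{where } S(\xi,\eta)=\tfrac12\operatorname{tr}(\theta_\xi\theta_\eta)\text{ is symmetric.}$$
By (5), $[g\xi,g\eta]$ is a 1-form, and its value on $\zeta$ is
$$H_g(\xi,\eta,\zeta)=\xi S(\eta,\zeta)-\eta S(\xi,\zeta)+\zeta S(\xi,\eta)-\operatorname{tr}\big((\nabla_\zeta\theta_\xi)\theta_\eta\big).$$
Flatness gives $[\nabla_\zeta+\theta_\zeta,\nabla_\xi+\theta_\xi]=0=[\nabla_\zeta,\nabla_\xi]$. Hence
$$\nabla_\zeta\theta_\xi+\theta_\zeta\theta_\xi\quad\text{is symmetric in }\xi,\zeta.\tag{7}$$
So $H_g(\xi,\eta,\zeta)$ equals $\operatorname{tr}(\theta_\zeta\theta_\xi\theta_\eta)$ plus terms each of which is symmetric in two of the arguments. Average over the six permutations, with signs. This fixes $H_g$ and kills the symmetric terms, leaving $H_g=\frac16\operatorname{tr}\theta_{ij}^3$. $\square$

## 6. Proof of the theorem

**(a)** Existence is Proposition 3. Twists by closed forms are vertex algebroids by Lemma 1. Every vertex algebroid is isomorphic to such a twist by parts 1 and 2 of Lemma 2. By part 3, the isometries $V\dotplus H\to V\dotplus H'$ are the maps $e^B$, and their defects are $dB+H'-H$. The morphisms are the isometries of defect zero.

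**(b)** By Lemma 2, $\alpha_{ij}$ is the defect of the isometry $g_{ij}:V_i\to V_j$, it is closed, and $\beta_{ijl}$ is well defined. Taking defects in $g_{jl}g_{ij}=e^{\beta_{ijl}}g_{il}$ gives $\delta\alpha=d\beta$. Computing $g_{lm}g_{jl}g_{ij}$ in two ways gives $\delta\beta=0$. So $(\beta,\alpha)$ is a cocycle.

Given other choices $V'_i,g'_{ij}$, pick isometries $f_i:V_i\to V'_i$, with defects $H_i$. Define $B_{ij}$ by
$$f_jg_{ij}=e^{B_{ij}}g'_{ij}f_i.$$
Taking defects gives $\alpha-\alpha'=dB-\delta H$. Computing $f_lg_{jl}g_{ij}$ in two ways gives $\beta-\beta'=\delta B$. Thus
$$(\beta,\alpha)-(\beta',\alpha')=D(B,H).\tag{8}$$
Different covers are compared on a common refinement. So $c(\mathfrak{Alg}_X)$ is well defined.

Now take $V_i=V_{\mathfrak b^i}$ and the maps (6). Proposition 4 and (2) give $(\beta,\alpha)=p(\phi)$. Hence $c(\mathfrak{Alg}_X)=p(T)$.

**(c)** Keep these choices. For $\gamma=(B,H)\in C^1$, consider the isometries
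$$e^{-B_{ij}}g_{ij}:V_i\dotplus H_i\to V_j\dotplus H_j.$$
They have defect zero exactly when $\alpha=dB-\delta H$. They satisfy the gluing condition exactly when $\beta=\delta B$. So each solution of $D\gamma=p(\phi)$ defines a global vertex algebroid $V_\gamma$.

Every global vertex algebroid $W$ arises in this way. Indeed, apply (8) with $V'_i=W|_{U_i}$ and $g'_{ij}=\mathrm{id}$. This gives a solution $\gamma$, and the $f_i$ glue to an isomorphism $V_\gamma\to W$.

By (a), a morphism $V_\gamma\to V_{\gamma'}$ is a family $e^{\lambda_i}$ with $d\lambda=H-H'$ that is compatible with the gluing maps. Compatibility means $\delta\lambda=B-B'$. Together these conditions say $D\lambda=\gamma-\gamma'$, which proves the equivalence.

The remaining assertions follow because $H^m(C^\bullet)\to H^m(X,K)$ is bijective for $m\le1$ and injective for $m=2$. To see this, compare the Čech and sheaf cohomology sequences of
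$$0\to\Omega^{3,\mathrm{cl}}[-1]\to K\to\Omega^2\to0.$$
For $\Omega^2$ the comparison is bijective in all degrees, since the cover is affine. For $\Omega^{3,\mathrm{cl}}$, as for any sheaf, it is bijective in degree $0$ and injective in degree $1$. The four and five lemmas finish the proof. $\blacksquare$

## 7. Dictionary with Schechtman's formulation

This section is not used in the proof. It checks that we have recovered the precise statements of [S].

**Rings and sheaves.** In [S], the stack is described by algebroids over the rings $\mathcal O(U)$, and its class is defined using small $U$. For such $U$, the proof of (a) applies word for word over the ring $\mathcal O(U)$. This gives [S, Theorem 3.2]. It also shows that taking sections over $U$ is an equivalence between the sheaf and ring versions.

**The split model.** Put $\operatorname{div}\xi=\operatorname{tr}M_\xi$. For $\xi=\sum a_r\tau_r$, with $\mathfrak b=(\tau_r)$, put
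$$\sigma\xi=\sum a_r*\tau_r=\xi-d\operatorname{div}\xi.$$
From (5) and the trace of (4),
$$\langle\sigma\xi,\sigma\eta\rangle=-\operatorname{tr}(M_\xi M_\eta)-\xi\operatorname{div}\eta-\eta\operatorname{div}\xi,$$
$$\sigma[\xi,\eta]-\tfrac12\big([\sigma\xi,\sigma\eta]-[\sigma\eta,\sigma\xi]\big)=\tfrac12\operatorname{tr}(M_\eta\nabla M_\xi-M_\xi\nabla M_\eta)+\tfrac12d(\eta\operatorname{div}\xi-\xi\operatorname{div}\eta).$$
For $\xi=a\tau_r$ and $\eta=b\tau_s$, these are the two formulas of [S, 2.7]. Thus $V_{\mathfrak b}$ is Schechtman's algebroid $\mathcal B_{\mathfrak b}$, and the highest derivatives in his formulas come only from the splitting $\sigma$.

**The transition maps.** The isometry $g$ of [S, 3.3] is normalized by requiring $(g\sigma^i\xi-\sigma^j\xi)(\eta)$ to be symmetric in $\xi,\eta\in\mathfrak b^i$. For the map (6), this expression is $S(\xi,\eta)-\eta(\operatorname{tr}\theta_\xi)$, which is symmetric by the trace of (7). So the two maps coincide, and Proposition 4 gives exactly [S, Theorem 3.4].
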